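\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill $\square$\medskip}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp decay of the Fourier modes for the Navier-Stokes equations on the flat cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent AMS classification scheme numbers: 35Q30, 35B40, 76D05

\begin{abstract}
We consider viscous flow on a flat cylinder with no-slip walls, written as a system of ODE's for the Fourier components $\omega_k$ of the vorticity. Boldrighini and Butt\`a proved that a bound $|\omega_k|\le D|k|^{-\alpha}(1+|k_1|^\beta)^{-1}$ persists in time if $1<\alpha<2$. We show that, for $\alpha>-\frac12$ and $\beta\ge0$, it persists exactly when $\alpha\le2$ and $\alpha+\beta\ge0$. No smallness is required, even on the critical line, which includes data with merely bounded components. We also find the exact decay rate in time of every mode in the periodic direction, and prove that the inverse square decay in the other direction is attained by every solution which is not a shear flow.
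\end{abstract}

\section{Introduction}
\label{sec:1}

Let $\mc C:=\bb T\times[0,\pi]$, with $\bb T=\bb R/2\pi\bb Z$. This paper concerns the unforced Navier-Stokes (NS) system
\begin{equation}
\label{ns}
\left\{\begin{array}{l}\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla p,\qquad\nabla\cdot u=0,\\ u|_{\partial\mc C}=0,\qquad u|_{t=0}=u^{(0)},\end{array}\right.
\end{equation}
where both $u$ and $p$ are periodic in $x_1$. We write $v^\perp=(-v_2,v_1)$, and $\omega=\nabla^\perp\cdot u$ for the vorticity. The no-slip condition can be viewed as a source of vorticity on the walls. This was made rigorous for the half-plane in \cite{BP}, and for $\mc C$ by Boldrighini and Butt\`a \cite{BB}, who expand $\omega$ in the functions $\rme^{\rmi k_1x_1}\cos(k_2x_2)$. Their main theorem says that if
\begin{equation}
\label{bb0}
|\omega_k(0)|\le\frac{D_0}{|k|^\alpha(1+|k_1|^\beta)}
\end{equation}
with $1<\alpha<2$ and $\beta\ge0$, then there is a unique solution, and
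\begin{equation}
\label{bb1}
|\omega_k(t)|\le\frac{D_1\,\rme^{-\nu(1+|k_1|)t}}{|k|^\alpha(1+|k_1|^\beta)}\quad(t\ge0),\qquad
|\omega_k(t)|\le\frac{\tilde D_1\,\rme^{-\nu(1+|k_1|)t/2}}{k^2}\quad(t\ge t_0>0).
\end{equation}
Here $\nu<\frac14$ may depend on $D_0,\alpha,\beta$. Related upper bounds are in \cite{FT,MS} for the torus and in \cite{DLS} for slip conditions.

We prove the sharp form of this theorem. Suppose $\alpha>-\frac12$, which means that each mode in the periodic direction has finite energy.
\begin{itemize}
\item The estimates \eqref{bb1} hold for data of any size if $\alpha\le2$ and $\alpha+\beta\ge0$, and the first of them fails otherwise. For $\beta=0$ the range is $0\le\alpha\le2$.
\item The mode $k_1$ decays at an explicit rate $\mu_{k_1}\sim2.96\,|k_1|$, independent of the data. A generic solution attains all these rates. For $|k_1|\ge3$ they are smaller than the rates of the Stokes flow.
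\item Unless the solution is independent of $x_1$, the power $k^{-2}$ is attained at all positive times outside a discrete set.
\end{itemize}

For $\alpha+\beta>0$ the energy is finite, so that existence and uniqueness are classical and the point is the estimate. The line $\alpha+\beta=0$ is scale invariant, and there the energy may be infinite. Pointwise Fourier bounds of critical type are known for small data without boundary, see \cite{LS,ALN}. The case $\alpha=\beta=0$ includes vorticities which are finite measures. For these, well-posedness is known in the plane \cite{GG}, and has recently been proved in the no-slip half-plane \cite{TWW}, after \cite{A,DG}. The bounds in \cite{TWW} depend on the total variation, which \eqref{bb0} does not control. Large self-similar and discretely self-similar solutions in the plane are constructed in \cite{AGKR,GLX}. Global smooth solutions from data of infinite energy are also the subject of \cite{CH}. We have not compared that work with Proposition~\ref{prop:ap} below, and claim no priority for the bare existence statement.

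Our critical estimate is an energy inequality with weights that vary slowly in frequency, at a speed chosen according to the size of the data. This adapts a device used by Zelik \cite{Z} in physical space, and relies on the locality of the energy flux \cite{CCFS}. The large time analysis follows ideas of Foias and Saut \cite{FS1,FS2}. To see that no mode is missing in the limit we follow an extreme wave vector, as is done for other purposes in \cite{EHS,LLZ}. The counterexample for $\alpha+\beta<0$ is a norm inflation in the spirit of \cite{BoP}.

We do not prove uniqueness on the critical line; the computations in \cite{AGKR} suggest that it fails for large data. Nor do we treat $\alpha\le-\frac12$, or bound the radius of analyticity from above.

\section{Notation and statement of the results}
\label{sec:2}

We denote by $\|\cdot\|$ the norm of $L^2(\mc C)$, by $\Pi_n$ the projection on the functions $\phi(x_2)\rme^{\rmi nx_1}$, and set $\jap n:=\max\{1,|n|\}$. The index $k=(k_1,k_2)\ne(0,0)$ ranges over $k_1\in\bb Z$, $k_2\ge0$. \emph{Whenever $k$ and $n$ appear together, $n=k_1$.} Spaces are complexified when needed.

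Let $H$ be the space of solenoidal $L^2$ fields tangent to $\partial\mc C$, $\bb P$ the orthogonal projection on $H$, and $V=H\cap H^1_0$. The Stokes operator $A=-\bb P\Delta$, with $D(A)=V\cap H^2$, is self-adjoint, has compact resolvent and commutes with $\Pi_n$. We put
\[
B(u,v):=\bb P\big[(\nabla^\perp\cdot v)\,u^\perp\big],\qquad\text{so that}\quad B(u,u)=\bb P[(u\cdot\nabla)u].
\]

We use the following classical facts \cite{T,CF}, whose proofs for smooth bounded domains apply to $\mc C$. For $u\in D(A)$,
\begin{equation}
\label{sob}
\|u\|_{H^2}\le C\|Au\|,\qquad\|u\|_{L^4}^2\le C\|u\|\,\|\nabla u\|,\qquad\|u\|_{L^\infty}^2\le C\|u\|\,\|Au\|.
\end{equation}
For $u^{(0)}\in H$ the system \eqref{ns} has exactly one weak solution in $L^\infty_tH\cap L^2_tV$, the \emph{Leray solution}. It is continuous in $H$ with respect to the time and the datum, satisfies the energy equality, and is the only solution in that class of
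\begin{equation}
\label{duh}
u(t)=\rme^{-tA}u^{(0)}-\int_0^t\!\rmd s\,\rme^{-(t-s)A}B(u(s),u(s)).
\end{equation}
As a function with values in $D(A)$ it is analytic for $t>0$, and continuous up to $t=0$ if $u^{(0)}\in D(A)$.

For a field $G\in L^2(\mc C)^2$ define
\[
\rot_kG:=-\frac1{2\pi^2}\int_{\mc C}\!\rmd x\,G\cdot\nabla^\perp\big[\rme^{-\rmi k_1x_1}\cos(k_2x_2)\big],
\]
and for a velocity field put $\omega_k:=\rot_ku$. If $u\in V$ these are the Fourier components of the vorticity, as in \cite{BB}. Any $u\in H$ equals $\nabla^\perp\psi$, where $\psi$ has components $-\omega_k/k^2$ and is constant on each wall. The last condition reads
\begin{equation}
\label{con}
\sum_{k_2,+}\frac{\omega_k}{k^2}=\sum_{k_2,-}\frac{\omega_k}{k^2}=0\qquad\forall\,k_1\ne0,
\end{equation}
where the sums run over the even and the odd $k_2\ge0$ respectively, the terms with $k_2>0$ being counted twice. Thus $H$, $V$, $D(A)$ are the spaces of families satisfying \eqref{con} for which $\sum_k|k|^{2m}|\omega_k|^2$ is finite, with $m=-1,0,1$. By Parseval's identity the partial sums over $k_2$ are comparable to $\|\Pi_nu\|^2$, $\|\Pi_n\omega\|^2$, $\|\nabla\Pi_n\omega\|^2$.

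By Green's formula, $\rot_k\nabla p$ is a boundary integral which depends only on $k_1$ and on the parity $\pm$ of $k_2$, and vanishes for $k_1=0$. Applying $\rot_k$ to \eqref{ns} we therefore get the system of \cite{BB},
\begin{equation}
\label{ode}
\dot\omega_k+N_k=-k^2\omega_k+f_{\pm,k_1},\qquad f_{\pm,0}=0.
\end{equation}
Here $N_k=\rot_k(\omega u^\perp)$ is the Fourier component of $u\cdot\nabla\omega$, and $f_{\pm,k_1}$ is the vorticity production.

A \emph{datum} $u^{(0)}$ is a family $\omega_k(0)$ which satisfies \eqref{con} and the reality condition $\omega_{-k_1,k_2}=\overline{\omega_{k_1,k_2}}$. We measure it by
\[
|u|_{\alpha,\beta}:=\sup_k|k|^\alpha\jap{k_1}^\beta|\omega_k|,\qquad\alpha>-\tfrac12,\quad\beta\ge0,
\]
which is equivalent to the best constant in \eqref{bb0}. Since $\|\Pi_nu\|\le C\jap n^{-\alpha-\beta-1/2}|u|_{\alpha,\beta}$, the Stokes flow $\rme^{-tA}u^{(0)}$ is defined mode by mode, and $u^{(0)}\in H$ if $\alpha+\beta>0$. A \emph{solution} is a field which is a Leray solution on $[s,\infty)$ for every $s>0$. It \emph{has datum} $u^{(0)}$ if $\omega_k(t)\to\omega_k(0)$ as $t\to0$, for each $k$. In particular a solution satisfies \eqref{con} and \eqref{ode} for all $t>0$.

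Let $\lambda_n$ be the lowest eigenvalue of $A$ on $\Pi_nH$. The decay rates are
\begin{equation}
\label{mu}
\mu_0:=1,\qquad\mu_n:=\begin{cases}\frac{|n|}2\lambda_2&\text{if $n\ne0$ is even,}\\[2pt]\lambda_1+\frac{|n|-1}2\lambda_2&\text{if $n$ is odd.}\end{cases}
\end{equation}
Numerically, $\lambda_1\approx3.83$ and $\lambda_2\approx5.92$. We call a pair of integers $(j,l)$ \emph{resonant} if $jl>0$ and $j,l$ are not both odd. In this case $|j+l|\ge3$.

\begin{lemma}
\label{lem:sp}
i) Each $\lambda_n$ is simple on $\Pi_nH$, and $\lambda_0=1$. For $n\ne0$ we have $\lambda_n=n^2+\kappa_n^2$, where $\kappa_n$ is the only root in $(1,2)$ of
\begin{equation}
\label{disp}
-\kappa\tan(\pi\kappa/2)=n\tanh(\pi n/2).
\end{equation}
With $y=x_2-\frac\pi2$, the stream function of the eigenfunction is
\begin{equation}
\label{eig}
\big[\cosh(\pi n/2)\cos(\kappa_ny)-\cos(\pi\kappa_n/2)\cosh(ny)\big]\rme^{\rmi nx_1}.
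\end{equation}

ii) We have $3<\lambda_1<4$ and $5<\lambda_2<6$. Moreover $\mu_n=\lambda_n$ for $|n|\le2$, and $\sup_{|n|\ge3}\mu_n/\lambda_n<1$.

iii) The number $\mu_j+\mu_l-\mu_{j+l}$ vanishes on resonant pairs, and is bounded below by a positive constant on all other pairs.
\end{lemma}
\proof On $\Pi_0H$, which consists of the fields $(U(x_2),0)$, $A$ is the Dirichlet Laplacian of $[0,\pi]$. For $n\ne0$ every eigenvalue has the form $n^2+\kappa^2$ with $\kappa\ge1$, by Poincar\'e's inequality. The stream function $\varphi(y)\rme^{\rmi nx_1}$ solves $(\partial_y^2-n^2)(\partial_y^2+\kappa^2)\varphi=0$, with $\varphi=\varphi'=0$ at $\pm\frac\pi2$. Even solutions give \eqref{disp} and \eqref{eig}. Odd ones require $\kappa\cot(\pi\kappa/2)=n\coth(\pi n/2)$, which has no root in $[1,2]$. The left side $g(\kappa)$ of \eqref{disp} decreases from $+\infty$ to $0$ on $(1,2)$, and i) follows.

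We have $g(1.7)<0.9<\tanh\frac\pi2<g(1.5)$ and $g(1.4)<1.95<2\tanh\pi$. Hence $1.5<\kappa_1<1.7$ and $\kappa_2<1.4$, which give the bounds on $\lambda_1,\lambda_2$. For $|n|\ge3$ it follows that $\mu_n<3|n|+1\le n^2+1<\lambda_n$, proving ii).

Finally, $\mu_n=\frac12\lambda_2|n|+\theta\,{\bf 1}_{n\text{ odd}}$ for $n\ne0$, with $\theta=\lambda_1-\frac12\lambda_2>0$. The number in iii) is therefore $1$ if $jl=0$, at least $\lambda_2-1$ if $jl<0$, equal to $2\theta$ if $jl>0$ is odd, and zero otherwise.
\qed

We can now state the main result. We write $\bar t:=\min\{t,1\}$.

\begin{theorem}
\label{thm:main}
Let $-\frac12<\alpha\le2$, $\beta\ge0$, $\alpha+\beta\ge0$ and $D_0>0$. There are $D_1,c_1,T_1>0$, depending only on $D_0,\alpha,\beta$, such that every datum with $|u^{(0)}|_{\alpha,\beta}\le D_0$ has a solution satisfying, for all $t>0$ and all $k$,
\begin{equation}
\label{main}
|\omega_k(t)|\le\frac{D_1\exp\big\{-c_1|k_1|\sqrt{\bar t}-\mu_{k_1}(t-T_1)_+\big\}}{|k|^\alpha\,\jap{k_1}^\beta\,(1+k^2\bar t\,)^{1-\alpha/2}}.
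\end{equation}
If $\alpha+\beta>0$ it is the Leray solution, and it is the only solution with this datum for which $|u(t)|_{\alpha,\beta}$ stays bounded as $t\to0$.
\end{theorem}

Both inequalities \eqref{bb1} follow from \eqref{main}. It also shows that the radius of analyticity in $x_1$ is at least $\frac12\lambda_2(t-T_1)$. The next theorem says that the rates, the power and the range cannot be improved.

\begin{theorem}
\label{thm:opt}
i) For every solution and every $n$, the limit $\Phi_n:=\lim_{t\to\infty}\rme^{\mu_nt}\Pi_nu(t)$ exists in $V$. For the Leray solutions with data in an open dense subset of $D(A)$, we have $\Phi_n\ne0$ for all $n\in\bb Z$. For any $\beta$, this subset contains data with $|u^{(0)}|_{2,\beta}$ arbitrarily small.

ii) For every solution and every $t>0$, $k^2\omega_k(t)\to f_{\pm,k_1}(t)$ as $k_2\to\infty$ with fixed parity. Unless the solution is independent of $x_1$, the times at which all the $f_{\pm,k_1}(t)$ vanish have no accumulation point in $(0,\infty)$.

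iii) Let $\alpha>-\frac12$, $\beta\ge0$ and $\alpha+\beta<0$. There are Leray solutions $u^L$, $L\in\bb N$, with smooth data supported in the interior of $\mc C$, such that as $L\to\infty$
\[
|u^L(0)|_{\alpha,\beta}\to0,\qquad\sup_{t\le L^{-2}}|u^L(t)|_{\alpha,\beta}\to\infty.
\]
\end{theorem}

\begin{corollary}
\label{cor}
Let $\alpha>-\frac12$ and $\beta\ge0$, and consider Leray solutions with smooth data supported in the interior of $\mc C$. A bound on $|u(0)|_{\alpha,\beta}$ implies a bound on $\sup_{t\ge0}|u(t)|_{\alpha,\beta}$ if and only if $\alpha\le2$ and $\alpha+\beta\ge0$.
\end{corollary}

Section~\ref{sec:3} contains the local theory for $\alpha+\beta>0$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:4}, and the other two statements in Section~\ref{sec:5}.

\section{Local solutions}
\label{sec:3}

For $\sigma\in\{0,1\}$, $\tau\ge0$ and $0<T\le1$ we set
\[
w_k^a(t):=\frac{(1+k^2t)^{a/2-1}}{|k|^a}=\frac{(t+k^{-2})^{a/2-1}}{k^2},\qquad\rho_n(t):=\jap n^\beta\,\rme^{\sigma|n|\sqrt t+\tau\mu_n},
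\]
\[
\|u\|_{\alpha,T}:=\sup_{0<t\le T}\,\sup_k\,\frac{\rho_n(t)\,|\omega_k(t)|}{w_k^\alpha(t)}.
\]
Note that $w^a_k\le Cw^{a'}_k$ for $a'\le a$ and $t\le1$. No constant in this section depends on $\tau$ or $T$.

\begin{theorem}
\label{thm:loc}
Let $-\frac12<\alpha\le2$, $\beta\ge0$, $\delta:=\min\{\alpha+\beta,\frac14\}>0$ and $\sigma=1$. There is $c_0=c_0(\alpha,\beta)>0$ with the following property. If a datum satisfies $|\omega_k(0)|\le D_0|k|^{-\alpha}/\rho_n(0)$, and $D_0T^{\delta/2}\le c_0$, then the Leray solution satisfies $\|u\|_{\alpha,T}\le D_2(D_0,\alpha,\beta)$. For $\alpha<\frac12$ one can take $D_2=C(\alpha,\beta)D_0$.
\end{theorem}

The proof needs three lemmas. The first estimates the vorticity production in the Stokes flow.

\begin{lemma}
\label{lem:lin}
Let $-\frac12\le a\le2$, and let $G=\Pi_nG\in L^2$ satisfy $|\rot_kG|\le|k|^{-a}$ for all $k_2$. If $a>0$, assume also that $G\in H$. Then, uniformly in $k$ and $t>0$,
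\begin{equation}
\label{lin1}
|\rot_k\rme^{-tA}\bb PG|\le C\rme^{-n^2t/4}\,w_k^a(t).
\end{equation}
For $a=0$ we have in addition
\begin{equation}
\label{lin2}
|\rot_k\rme^{-tA}\bb PG|\le C\rme^{-k^2t}+\frac{C|n|}{k^2\sqrt t}\,\rme^{-n^2t/2}.
\end{equation}
\end{lemma}
\proof Put $g_k=\rot_kG$. For $n=0$ the left side is $\rme^{-k^2t}|g_k|$, so let $n\ne0$. As in \eqref{ode}, the field $(\lambda+A)^{-1}\bb PG$ has components $(g_k+F_\pm)/(\lambda+k^2)$, and \eqref{con} gives
\[
F_\pm=-\frac1{Q_\pm}\sum_{k_2,\pm}\frac{g_k}{k^2(\lambda+k^2)},\qquad Q_\pm:=\sum_{k_2,\pm}\frac1{k^2(\lambda+k^2)}.
\]
Take $\lambda=z-n^2/2$, with $z$ on the contour $\Gamma$ formed by the rays $\arg z=\pm\frac34\pi$, $|z|\ge1/t$, and the arc of $|z|=1/t$ which joins them on the right. Then $|\lambda+k^2|$ is comparable to $|z|+k^2$, and the formula
\[
\rot_k\rme^{-tA}\bb PG=\rme^{-k^2t}g_k+\frac{\rme^{-n^2t/2}}{2\pi\rmi}\int_\Gamma\!\rmd z\,\frac{\rme^{zt}F_\pm}{\lambda+k^2}
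\]
yields
\begin{equation}
\label{lin3}
|\rot_k\rme^{-tA}\bb PG|\le\rme^{-k^2t}|g_k|+\frac{C\rme^{-n^2t/2}}{1+k^2t}\,\sup_\Gamma|F_\pm|.
\end{equation}
The terms of $Q_\pm$ lie in a sector of opening at most $\frac34\pi$, so $|Q_\pm|$ is comparable to the sum of their moduli. Keeping those with $k_2\le2|n|$, we get $|Q_\pm|^{-1}\le C|n|(|z|+n^2)$.

If $a\le0$, this gives $|F_\pm|\le C|n|\sum_{k_2}|k|^{-a-2}\le C|n|^{-a}$. Since $|n|^{-a}\rme^{-n^2t/4}\le C(t+k^{-2})^{a/2}$, we obtain \eqref{lin1}.

If $G\in H$, by \eqref{con} we may replace $(\lambda+k^2)^{-1}$ in the numerator of $F_\pm$ by
\[
\frac1{\lambda+k^2}-\frac1{\lambda+n^2}=-\frac{k_2^2}{(\lambda+k^2)(\lambda+n^2)}.
\]
Hence
\begin{equation}
\label{lin4}
|F_\pm|\le C|n|\sum_{k_2}\frac{|g_k|}{|z|+k^2}.
\end{equation}
For $0<a\le2$ we have $|z|+k^2\ge t^{-a/2}|k|^{2-a}$. Thus $|F_\pm|\le Ct^{a/2}$, and \eqref{lin1} follows.

Finally let $a=0$. The components of $\bb PG$ are $g_k-c_\pm$, where by \eqref{con} $c_\pm$ is a weighted mean of the $g_k$. They are thus bounded by $2$. Applying \eqref{lin4} to $\bb PG$ we find $|F_\pm|\le C|n|\sqrt t$, and \eqref{lin3} gives \eqref{lin2}.
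\qed

\begin{lemma}
\label{lem:duh}
Let $-\frac12<\alpha\le2$. Suppose that for $0<s\le T$ the field $G(s)\in L^2$ satisfies
\begin{equation}
\label{force}
\rho_n(s)\,|\rot_kG(s)|\le Ks^{\alpha/2-1}\min\{1,|k|\sqrt s\},
\end{equation}
where the minimum may be replaced by $1$ if $\alpha>0$. Then the integral $I(t)=\int_0^t\rmd s\,\rme^{-(t-s)A}\bb PG(s)$, taken mode by mode, satisfies $\|I\|_{\alpha,T}\le CK$. For fixed $k$ and $K$, $\rot_kI(t)\to0$ as $t\to0$, uniformly in $G$.
\end{lemma}
\proof We have $\rho_n(t)\le\rho_n(s)\rme^{|n|\sqrt{t-s}}\le\rho_n(s)\rme^{1+n^2(t-s)/4}$. Put $\gamma=\frac12$ if $\alpha\le0$, and $\gamma=0$ otherwise. Then $\alpha+\gamma>0$, and the right side of \eqref{force} is at most $Ks^{(\alpha+\gamma)/2-1}|k|^\gamma$.

If $s\le t/2$ or $k^2t\le1$, then $w_k^{-\gamma}(t-s)\le Cw_k^{-\gamma}(t)$. By \eqref{lin1} with $a=-\gamma$, such $s$ contribute to $\rho_n(t)|\rot_kI(t)|$ at most
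\[
CKt^{(\alpha+\gamma)/2}w_k^{-\gamma}(t)\le CKw_k^\alpha(t).
\]
The left side also proves the last assertion. If $k^2t>1$ and $s>t/2$ we use \eqref{lin2}. Its right side, multiplied by $\rme^{n^2t/4}$, has integral at most $C/k^2$ over $(0,\infty)$. The contribution is thus at most $CKt^{\alpha/2-1}k^{-2}\le CKw_k^\alpha(t)$.
\qed

For $u,\tilde u\in D(A)$, with $\tilde\omega=\nabla^\perp\cdot\tilde u$, we set
\[
S_n^m:=\sum_{j+l=n}\|\Pi_ju\|\,\|\nabla^m\Pi_l\tilde\omega\|,\qquad m=0,1.
\]
The definition of $\rot_k$, before and after an integration by parts, gives
\begin{equation}
\label{NS}
|\rot_k(\tilde\omega u^\perp)|\le C\min\{|k|S_n^0,\,S_n^1\}.
\end{equation}

\begin{lemma}
\label{lem:bil}
Let $-\frac12<\alpha\le2$, $m\in\{0,1\}$, $\|u\|_{\alpha,T}\le1$ and $t\le T$. Then
\begin{align}
\rho_n\|\Pi_nu\|&\le C\jap n^{-\alpha-1/2}(1+\jap n^2t)^{\alpha/2-1},\label{m1}\\
\rho_n\|\nabla^m\Pi_n\omega\|&\le Ct^{(\alpha-m)/2-1/4}(1+n^2t)^{-1/4}\qquad\text{if }\alpha<m+\tfrac12.\label{m2}
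\end{align}
If moreover $\sigma=1$, $\alpha<\frac12$, $\delta>0$ and $\|\tilde u\|_{\alpha,T}\le1$, then
\begin{equation}
\label{m3}
\rho_nS_n^m\le Ct^{(\delta+\alpha-m-1)/2}.
\end{equation}
\end{lemma}
\proof Inequality \eqref{m1} follows from $|k|\ge\jap n$ and $\sum_{k_2}|k|^{-2\alpha-2}\le C\jap n^{-2\alpha-1}$. The square of the left side of \eqref{m2} is at most $C\sum_{k_2}|k|^{2m-2\alpha}(1+k^2t)^{\alpha-2}$. For $n^2t\le1$ we split the sum at $k_2=t^{-1/2}$, and both parts are at most $Ct^{\alpha-m-1/2}$. For $n^2t>1$ it is at most $Ct^{\alpha-2}|n|^{2m-3}$. This proves \eqref{m2}.

Let $j+l=n$ and $h=\min\{\jap j,\jap l\}$. By Lemma~\ref{lem:sp} iii), $\rho_n\le Ch^{-\beta}\rho_j\rho_l$. The right side of \eqref{m1} decreases with $\jap n$, and each value of $h$ comes from at most six pairs. Therefore
\[
\rho_nS^m_n\le Ct^{(\alpha-m)/2-1/4}\sum_{h\ge1}h^{-\delta-1/2}(1+h^2t)^{-3/4}.
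\]
The last sum is at most $Ct^{\delta/2-1/4}$.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:loc}.} Let first $\alpha<\frac12$. We solve \eqref{duh} in the Banach space of measurable $H$-valued functions with $\|u\|_{\alpha,T}<\infty$. By Lemma~\ref{lem:lin} the linear term has norm at most $CD_0$. By \eqref{NS}, \eqref{m3} and Lemma~\ref{lem:duh}, the integral defines a bilinear map of norm at most $CT^{\delta/2}$. For small $c_0$ there is thus a fixed point of norm at most $2CD_0$. It lies in $L^\infty_tH\cap L^2_tV$, because
\[
k^{-2}w_k^\alpha(t)^2+\int_0^T\!\rmd s\,w_k^\alpha(s)^2\le C|k|^{-2\alpha-2},\qquad\sum_k\jap n^{-2\beta}|k|^{-2\alpha-2}<\infty.
\]
Hence it is the Leray solution.

If $\alpha\ge\frac12$, the datum satisfies the hypothesis with every smaller exponent. We allow constants to depend on $D_0$. The first case bounds $\|u\|_{1/4,T}$, so that $\sum_j\rho_j\|\Pi_ju\|\le Ct^{-1/8}$ by \eqref{m1}. Suppose that $\|u\|_{a,T}\le C$ for some $\frac14\le a<\frac32$. Then \eqref{m2} gives $\rho_nS^1_n\le Ct^{(a+1/4)/2-1}$, with $\tilde u=u$. Lemmas~\ref{lem:lin} and \ref{lem:duh} now bound $\|u\|_{a',T}$ for $0<a'\le\min\{\alpha,a+\frac14\}$. In finitely many steps we reach the exponent $\min\{\alpha,\frac{13}8\}$. If $\alpha>\frac{13}8$, both $\sum_j\rho_j\|\Pi_ju\|$ and $\rho_l\|\nabla\Pi_l\omega\|$ are then bounded. So $\rho_nS_n^1\le C\le Ct^{\alpha/2-1}$, and one more step gives the exponent $\alpha$.
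\qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:4}

We begin with an a priori bound which does not involve the energy. For $j\ge0$ let $P_j$ be the spectral projection of $A^{1/2}$ on $[2^j,2^{j+1})$, and set $[u]:=\sup_j\|P_ju\|$.

\begin{proposition}
\label{prop:ap}
Let $u^{(0)}\in D(A)$ and $[u^{(0)}]\le M_0$. The Leray solution satisfies
\[
[u(t)]\le CM_0(1+M_0)\quad(t\ge0),\qquad\sqrt t\,\|\nabla u(t)\|+t\|Au(t)\|\le C(M_0)\quad(0<t\le1).
\]
\end{proposition}
\proof Let $a_j=\|P_ju\|$. For an integer $J\ge0$ and $0<\varepsilon\le\frac1{24}$ define
\[
q_j(t):=2^{-\varepsilon|j-J|}(1+4^jt)^\varepsilon,\qquad d_j:=2^ja_j\sqrt{q_j},\qquad\mc E:=\sum_jq_ja_j^2,\qquad\mc D:=\sum_jd_j^2.
\]
Then $\dot q_j\le\varepsilon4^jq_j$ and $q_l\le2^{3\varepsilon|l-j|}q_j$. The numbers $b_{ijl}=\int_{\mc C}\rmd x\,[(P_iu\cdot\nabla)P_ju]\cdot P_lu$ are antisymmetric in $j,l$. Testing \eqref{ns} with $\sum_lq_lP_lu$ we thus obtain
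\[
\tfrac12\dot{\mc E}+(1-\tfrac\varepsilon2)\mc D\le\sum_i\sum_{j<l}|q_l-q_j|\,|b_{ijl}|.
\]
All the series converge absolutely, since $u\in D(A)$.

Let $p\le m\le h$ be the indices $i,j,l$ in increasing order. As $j<l$, we have $j\le m$. H\"older's inequality and \eqref{sob} give
\[
|b_{ijl}|\le C2^{i/2+j+l/2}a_ia_ja_l\le C\,[u]\,2^{-(h-p)/2}\,(2^ma_m)(2^ha_h).
\]
Moreover $|q_l-q_j|\le C\varepsilon(h-p)2^{6\varepsilon(h-p)}\sqrt{q_mq_h}$. Summing first over $p$, we find
\begin{equation}
\label{flux}
\tfrac12\dot{\mc E}+(1-\tfrac\varepsilon2)\mc D\le C\varepsilon[u]\sum_{m\le h}2^{-(h-m)/8}d_md_h\le C_*\,\varepsilon\,[u]\,\mc D,
\end{equation}
with an absolute constant $C_*$.

Now $a_J^2\le\mc E$, while $\mc E(0)\le M^2$ for every $J$, where $M:=2M_0/\sqrt\varepsilon$. The weight thus costs a factor $\varepsilon^{-1/2}$ in the size of the data and gains a factor $\varepsilon$ in \eqref{flux}. We choose $\varepsilon=c(1+M_0)^{-2}$, with $c$ so small that $C_*\varepsilon M\le\frac18$. As long as $[u]\le2M$, \eqref{flux} gives $\dot{\mc E}+\mc D\le0$ for every $J$, and hence $[u]\le M$. By continuity,
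\[
[u(t)]\le M\quad\forall\,t\ge0,\qquad\int_0^\infty\!\rmd s\,\mc D(s)\le M^2\quad\forall\,J.
\]
Given $t\le1$, take $J$ with $1\le4^Jt<4$. Then $q_j(s)\ge\frac12$ for $j\ge J$ and $s\ge t/4$. Using $a_j\le M$ for $j<J$, we get
\begin{equation}
\label{diss}
\int_{t/4}^t\!\rmd s\,\|\nabla u(s)\|^2\le CM^2.
\end{equation}

From now on constants depend on $M_0$. By \eqref{sob},
\[
\|u\|_{L^\infty}\le C\sum_j\min\{2^j,2^{-j}\|Au\|\}\le C\|Au\|^{1/2},
\]
so that $\|B(u,u)\|\le\frac12\|Au\|+C\|\nabla u\|^2$. We test \eqref{ns} with $Au$, and its time derivative with $\dot u$, obtaining
\[
\frac{\rmd}{\rmd t}\|\nabla u\|^2+\tfrac12\|Au\|^2\le C\|\nabla u\|^4,\qquad\frac{\rmd}{\rmd t}\|\dot u\|^2\le C\|\nabla u\|^2\|\dot u\|^2.
\]
By \eqref{diss}, $\|\nabla u\|^2\le C/t$ at some time in $[t/4,t/2]$. Gronwall's lemma and \eqref{diss} extend this bound to $[t/2,t]$, and bound by $C/t$ the integral of $\|Au\|^2$ on this interval. The same then holds for the integral of $\|\dot u\|^2$. Applying the argument to the second inequality we get $\|\dot u(t)\|\le C/t$. Finally $\|Au\|\le2\|\dot u\|+C\|\nabla u\|^2$.
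\qed

We next derive the rates \eqref{mu}.

\begin{proposition}
\label{prop:long}
Given $E,t_0>0$ there are $C,c,T>0$ such that every Leray solution with $\|u^{(0)}\|\le E$ satisfies
\[
|\omega_k(t)|\le Ck^{-2}\exp\{-c|n|-\mu_n(t-T)_+\}\qquad\forall\,t\ge t_0.
\]
\end{proposition}
\proof Let $Y\subset V$ be the space with norm $\|u\|_Y:=\sum_n\|\nabla\Pi_nu\|$. Consider first a datum which is small in $Y$. In terms of $v_n(t):=\rme^{\mu_nt}\Pi_nu(t)$, equation \eqref{duh} reads
\begin{equation}
\label{vn}
\begin{split}
v_n(t)={}&\rme^{-t(A-\mu_n)}v_n(0)\\&-\sum_{j+l=n}\int_0^t\!\rmd s\,\rme^{-(t-s)(A-\mu_n)}\,\rme^{-(\mu_j+\mu_l-\mu_n)s}B(v_j(s),v_l(s)).
\end{split}
\end{equation}
Sobolev's inequality in $x_2$ gives $\|B(v_j,v_l)\|\le C\|\nabla v_j\|\,\|\nabla v_l\|$. By Lemma~\ref{lem:sp} ii) and the spectral theorem,
\begin{equation}
\label{ker}
\big\|A^{1/2}\rme^{-t(A-\mu_n)}\Pi_n\big\|\le\begin{cases}C(1+t^{-1/2})&\text{if }|n|\le2,\\Ct^{-1/2}\rme^{-ct}&\text{if }|n|\ge3.\end{cases}
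\end{equation}
For $|n|\le2$ no pair is resonant, so the second exponential under the integral is at most $\rme^{-cs}$. For $|n|\ge3$ it is at most $1$. Hence the bilinear term is bounded in the norm $\sum_n\sup_{t\ge0}\|\nabla v_n(t)\|$. By contraction, for small data,
\begin{equation}
\label{small}
\sum_n\,\sup_{t\ge0}\,\rme^{\mu_nt}\|\nabla\Pi_nu(t)\|\le2\|u^{(0)}\|_Y.
\end{equation}

In the general case $\|u(s)\|\le E\rme^{-s}$, since $A\ge1$. Proposition~\ref{prop:ap}, started at positive times, gives $\|Au(s)\|\le C$ for $s\ge t_0/2$. As $A\ge\jap n^2$ on $\Pi_nH$, for such $s$ we have
\[
\|u(s)\|_Y\le C\|\nabla u\|^{1/2}\|Au\|^{1/2}\le C\|u\|^{1/4}\|Au\|^{3/4}\le C\rme^{-s/4}.
\]
Thus \eqref{small} applies from a time $t_1=t_1(E,t_0)$ on. Combining it with the bound on $\|Au\|$, and using $\rme^{-\mu_n}\le\jap n^{-1}$, we find
\[
|\omega_k(s)|\le C\jap n^{-1}\rme^{-\mu_n(s-t_1-1)_+}\qquad\forall\,s\ge t_0/2.
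\]
We apply Theorem~\ref{thm:loc} to the datum $u(s)$, with $\alpha=0$, $\beta=1$ and $\tau=(s-t_1-1)_+$. It holds on an interval of length $t_2\le t_0/2$ independent of $s$. At the time $t=s+t_2$ it gives the assertion, with $c=\sqrt{t_2}$ and $T=t_1+t_2+1$.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:main} (conclusion).} Constants now depend only on $D_0,\alpha,\beta$. For a Leray solution it is enough to prove, for some $T_0\in(0,1]$, that
\begin{equation}
\label{short}
|\omega_k(t)|\le C\jap n^{-\beta}\rme^{-c|n|\sqrt t}\,w_k^\alpha(t)\qquad\forall\,t\le T_0.
\end{equation}
Indeed, this bounds $\|u(T_0/2)\|$, and Proposition~\ref{prop:long} then gives \eqref{main} for $t\ge T_0$.

\smallskip
\emph{The case $\alpha+\beta>0$.} Here \eqref{short} is Theorem~\ref{thm:loc} with $\tau=0$. If $|u(t)|_{\alpha,\beta}$ stays bounded as $t\to0$, then $u(t)\to u^{(0)}$ in $H$ by dominated convergence. So $u$ is the Leray solution.

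\smallskip
\emph{The case $\alpha=-\beta$, regular data.} Now $0\le\beta<\frac12$. Assume in addition that $u^{(0)}\in D(A)$ and $|u^{(0)}|_{2,\beta}<\infty$. Our bounds will not depend on these two norms. By \eqref{lin1} and \eqref{m2}, for $t\le1$,
\[
\|\nabla\rme^{-tA}u^{(0)}\|^2\le Ct^{\alpha-1/2}\sum_n\jap n^{-2\beta}\rme^{-n^2t/2}\le C/t.
\]
Taking $t=4^{-j}$ we get $[u^{(0)}]\le C$, so Proposition~\ref{prop:ap} applies.

Let $\eta\in(0,1)$, $T_0=\eta^2$, and $X:=\|u\|_{\alpha,T_0}$ with $\sigma=\tau=0$. The previous case, with exponents $(2,\beta)$, shows that $X<\infty$. Fix a time $s\le T_0$ and put $L=s^{-1/2}$, so that $\eta L\ge1$. By Proposition~\ref{prop:ap},
\[
\|P_iu\|\le C\min\{1,2^{-i}L\},\qquad\|\nabla^m\omega\|\le CL^{m+1}\quad(m=0,1).
\]
Since $\Pi_jP_i=0$ for $|j|\ge2^{i+1}$, the Cauchy-Schwarz inequality gives, for $R\ge1$,
\begin{equation}
\label{low}
\sum_{|j|\le R}\|\Pi_ju\|\le C\sum_i\min\{R,2^i\}^{1/2}\|P_iu\|\le C\min\{L^{1/2},(RL)^{1/4}\}.
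\end{equation}
On the other hand, by \eqref{m2},
\begin{equation}
\label{high}
\jap l^\beta\|\nabla^m\Pi_l\omega\|\le CXL^{\beta+m+1/2}(1+l^2/L^2)^{-1/4}.
\end{equation}

Consider the sum $\sum_{j+l=n}\|\Pi_ju\|\,\jap l^\beta\|\nabla^m\Pi_l\omega\|$. By \eqref{low} and \eqref{high}, the pairs with $|j|\le\eta L$ or $|l|\ge L/\eta$ contribute at most $C\eta^{1/4}XL^{\beta+m+1}$. By the Cauchy-Schwarz inequality the others contribute at most
\[
(\eta L)^{-1}\|\nabla u\|\,(L/\eta)^\beta\|\nabla^m\omega\|\le C\eta^{-2}L^{\beta+m+1}.
\]
For $\beta=0$ this sum is $S_n^m$, with $\tilde u=u$. For $\beta>0$ we use $\jap n^\beta\le\jap l^\beta+\jap j^\beta$, and the additional sum is at most $\|A^{\beta/2}u\|\,\|\nabla^m\omega\|\le CL^{\beta+m+1}$. In both cases
\[
\jap n^\beta S_n^m\le C(\eta^{1/4}X+\eta^{-2})\,s^{(\alpha-m-1)/2},
\]
with $C$ independent of $\eta$. By \eqref{NS}, the field $G=\omega u^\perp$ satisfies \eqref{force} with $K=C(\eta^{1/4}X+\eta^{-2})$. Lemmas~\ref{lem:lin} and \ref{lem:duh} give $X\le C(\eta^{1/4}X+\eta^{-2})$. Fixing $\eta$ small, we conclude that $X\le C$ and $K\le C$.

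This proves \eqref{short} for $k^2t\le1$. To obtain the exponential factor for $k^2t>1$, we restart at the time $(1-\vartheta)t$, where $0<\vartheta\le\frac12$. With $\alpha'=\alpha+\frac14$, the bound on $X$ gives $|u((1-\vartheta)t)|_{\alpha',\beta}\le Ct^{-1/8}$. For the exponents $(\alpha',\beta)$ we have $\delta=\frac14$. Hence Theorem~\ref{thm:loc} applies on an interval of length $\vartheta t$, with $\vartheta$ small and independent of $t$. It yields
\[
|\omega_k(t)|\le Ct^{-1/8}\jap n^{-\beta}\rme^{-|n|\sqrt{\vartheta t}}\,w_k^{\alpha'}(\vartheta t),
\]
which for $k^2t>1$ implies \eqref{short}.

\smallskip
\emph{The case $\alpha=-\beta$, general data.} By \eqref{lin1}, the data $\rme^{-\varepsilon A}u^{(0)}$, $\varepsilon>0$, are regular in the above sense, and $|\rme^{-\varepsilon A}u^{(0)}|_{\alpha,\beta}\le CD_0$. Their solutions $u^\varepsilon$ satisfy \eqref{main} uniformly in $\varepsilon$. On compact subintervals of $(0,\infty)$ they therefore stay in a compact subset of $D(A)$, and their time derivatives are bounded in $H$. By the Arzel\`a-Ascoli theorem, along a sequence $\varepsilon\to0$ they converge in $D(A)$, locally uniformly in $t>0$. The limit is a solution satisfying \eqref{main}.

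By the last assertion of Lemma~\ref{lem:duh}, $\omega_k^\varepsilon(t)-\rot_k\rme^{-(t+\varepsilon)A}u^{(0)}\to0$ as $t\to0$, uniformly in $\varepsilon$. The Stokes semigroup is strongly continuous on $\Pi_nH$, so the limit has datum $u^{(0)}$.
\qed

\section{Proofs of Theorem \ref{thm:opt} and Corollary \ref{cor}}
\label{sec:5}

\noindent{\bf Proof of Theorem~\ref{thm:opt} i).} A shift of the time origin multiplies each $\Phi_n$ by a positive number, so we may assume \eqref{small}. The nonresonant forcing terms in \eqref{vn} then add up to $O(\rme^{-cs})$ in $H$. For $|n|\le2$ it follows that $v_n(t)$ converges in $V$ to $\Phi_n=a_nE_n$, where $a_n\in\bb C$ and $E_n$ is the normalized eigenfunction of $\lambda_n$. For $n\ge3$ the resonant pairs have $1\le j,l<n$. By \eqref{ker} and induction, $v_n(t)$ converges in $V$ to the solution of
\begin{equation}
\label{rec}
(A-\mu_n)\Phi_n=-{\sum}'B(\Phi_j,\Phi_l),
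\end{equation}
where $\sum'$ runs over the resonant pairs with $j+l=n$. Finally $\Phi_{-n}=\overline{\Phi_n}$.

\smallskip
We claim that \emph{if $a_1a_2\ne0$ then $\Phi_n\ne0$ for all $n\ge1$}. Let $\Psi_n=\Pi_n\Psi_n$ be the stream function of $\Phi_n$. The curl of \eqref{rec} is
\begin{equation}
\label{rec2}
\Delta(\Delta+\mu_n)\Psi_n={\sum}'\,\nabla^\perp\Psi_j\cdot\nabla\Delta\Psi_l,
\end{equation}
an ODE in $x_2$ with constant coefficients. By \eqref{eig} and induction, $\Psi_n$ is a finite sum of terms $P(x_2)\rme^{\rmi q\cdot x}$, with nonzero polynomials $P$ and distinct $q=(n,\zeta)$, $\zeta\in\bb C$. Such terms are linearly independent. We call these $q$ the wave vectors of $\Psi_n$, and $\Re\zeta$ the height of $q$. We write $q^2=n^2+\zeta^2$.

The wave vectors of $\Psi_1$ are $(1,\pm\kappa_1)$ and $(1,\pm\rmi)$, those of $\Psi_2$ are $(2,\pm\kappa_2)$ and $(2,\pm2\rmi)$, and their polynomials are constant. Define
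\[
p:=(2,\kappa_2),\qquad q_1:=(1,\kappa_1),\qquad q_2:=(2,2\rmi),\qquad q_{n+2}:=q_n+p,
\]
and let $h_n$ be the height of $q_n$. Then $h_j+h_l=h_{j+l}-\kappa_2$ for every resonant pair of positive integers. We prove by induction that \emph{$q_n$ is a wave vector of $\Psi_n$, and that every wave vector of $\Psi_n$ other than $p$ has height at most $h_n$}. This is true for $n=1,2$.

Let $n\ge3$ and consider the right side of \eqref{rec2}. The interaction of $p$ with itself vanishes. Two wave vectors different from $p$ produce a height at most $h_n-\kappa_2$. The interaction of $p$ with any other wave vector, necessarily one of $\Psi_{n-2}$, produces a height at most $h_n$. The solutions of the homogeneous equation have $q^2\in\{0,\mu_n\}$, and since $\mu_n<n^2+1$ their heights are less than $1<h_n$. This proves the bound on the heights.

It also shows that $q_n$ can arise on the right side only from $p$ and $q:=q_{n-2}$. Adding the two orders of this interaction, the leading coefficient of the resulting polynomial is the product of the two leading coefficients and of
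\[
(p^\perp\cdot q)\,(q^2-p^2).
\]
The first factor is $2\kappa_1-\kappa_2$ or $4\rmi-2\kappa_2$, hence not zero. For the second, $p^2=\lambda_2\in(5,6)$, whereas $q_1^2=\lambda_1<4$, $q_2^2=0$, $q_m^2>9$ for odd $m\ge3$, and $q_m^2\notin\bb R$ for even $m\ge4$. So $q_n$ occurs on the right side of \eqref{rec2}, and therefore in $\Psi_n$. The claim is proved.

\smallskip
It remains to study the set $\{a_0a_1a_2\ne0\}$. For data small in $Y$, the fixed point of \eqref{vn} is a convergent power series in $u^{(0)}$. So the $a_n$ are real analytic near the origin of $Y$, with
\begin{equation}
\label{an}
a_n(u^{(0)})=(u^{(0)},E_n)_{L^2}+O(\|u^{(0)}\|_Y^2).
\end{equation}
For arbitrary data in $Y$ the same iteration converges on a time interval depending only on $\|u^{(0)}\|_Y$. Each solution stays bounded in $Y$ and tends to zero, by the proof of Proposition~\ref{prop:long}. Hence $u^{(0)}\mapsto u(t)$ is analytic on $Y$, being locally a finite composition of analytic maps. The identity $a_n(u^{(0)})=\rme^{\mu_nt}a_n(u(t))$, for large $t$, shows that $a_n$ is analytic on all of $Y$, and so on $D(A)\subset Y$.

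By \eqref{an}, $a_0a_1a_2\ne0$ for $u^{(0)}=\varepsilon\Re(E_0+E_1+E_2)$, with $E_0$ real and $\varepsilon>0$ small. The set $\{a_0a_1a_2\ne0\}$ is therefore open and dense in $D(A)$. These data are smooth and have finitely many modes in $x_1$, so $|u^{(0)}|_{2,\beta}=O(\varepsilon)$ by two integrations by parts in $x_2$.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:opt} ii).} For $t>0$ both $\dot\omega$ and $u\cdot\nabla\omega$ are in $L^2$. Thus $\dot\omega_k+N_k\to0$ as $k_2\to\infty$, and \eqref{ode} gives the limit. By \eqref{ode} again, each $f_{\pm,n}$ is analytic in $t>0$. If their common zeros accumulate, they all vanish identically. We assume this, and that $u(t_1)$ depends on $x_1$ for some $t_1>0$, and derive a contradiction.

Let $\tilde u$ be a translate of $u$ in $x_1$ such that $v:=\tilde u-u$ is nonzero at time $t_1$. Then $\Pi_0v=0$ and $\dot v+Av=-\bb PG$, where $G=(\nabla^\perp\cdot v)\tilde u^\perp+\omega v^\perp$. By Sobolev's inequality and Proposition~\ref{prop:long},
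\[
\|G\|\le C\|Au\|\,\|\nabla v\|\le C\rme^{-t}\|\nabla v\|\qquad(t\ge t_1).
\]
As in \cite{FS1}, consider $\Lambda=\|\nabla v\|^2/\|v\|^2$. While $v\ne0$,
\[
\dot\Lambda=-\frac{2\|(A-\Lambda)v\|^2+2(G,(A-\Lambda)v)_{L^2}}{\|v\|^2}\le\frac{\|G\|^2}{2\|v\|^2}\le C\rme^{-2t}\Lambda.
\]
So $\Lambda$ is bounded. Then $\frac{\rmd}{\rmd t}\log\|v\|$ is bounded too, and $v$ never vanishes.

The unit vectors $v(m)/\|v(m)\|$, $m\ge t_1$, are bounded in $V$. Along a sequence $m\to\infty$ they converge in $H$ to some $v^*\in V$, with $\|v^*\|=1$ and $\Pi_0v^*=0$. Uniformly for $t\in[0,1]$ we have $\|G(m+t)\|/\|v(m)\|\to0$, and hence $v(m+t)/\|v(m)\|\to\rme^{-tA}v^*$ in $H$.

Neither $u$ nor $\tilde u$ produces vorticity, so \eqref{ode} gives $(\frac{\rmd}{\rmd t}+k^2)\rot_kv=-\rot_kG$. In the limit, $\rot_k\rme^{-tA}v^*=\rme^{-k^2t}\rot_kv^*$. Condition \eqref{con} becomes
\[
\sum_{k_2,\pm}\frac{\rot_kv^*}{k^2}\,\rme^{-k^2t}=0\qquad\forall\,t\in[0,1],\quad k_1\ne0.
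\]
By analyticity this holds for all $t>0$. Letting $t\to\infty$, we see that the coefficients vanish one after the other. Thus $v^*=0$, a contradiction.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:opt} iii).} We use two wave packets with the same quadratic phase. This phase spreads each packet over many Fourier modes, but cancels in their interaction. Set
\[
a=-\alpha-\beta\in(0,\tfrac12),\qquad R=L^{3a/4},\qquad M=L^{1-a/8},
\]
and $\xi=(2,0)$, $\eta=(1,1)$, $\zeta=\xi-\eta$. Fix a smooth $\chi\ge0$, not identically zero, supported in the interior of $[-\pi,\pi]\times[0,\pi]$. With $\Theta_p=Lp\cdot x+M|x|^2$, let
\[
v:=\frac{2R}L\,\nabla^\perp\Big[\chi\sum_{p\in\{\xi,\eta\}}\rme^{-L^2p^2t}\cos\Theta_p\Big],
\]
and let $u=u^L$ be the Leray solution with $u(0)=v(0)$.

The initial vorticity is a sum of four terms $RL\chi_L\rme^{\pm\rmi\Theta_p}$, with amplitudes $\chi_L$ bounded in $C_c^\infty$. The Fourier transform of $\rme^{\pm\rmi M|x|^2}$ on $\bb R^2$ has constant modulus $\pi/M$, so the transform of each term is at most $CRL/M$. Outside the disc $|k\mp Lp|\le L/2$ it is $O((L+|k|)^{-r})$ for every $r$, by integration by parts, since $M=o(L)$. On that disc both $|k|$ and $|k_1|$ are comparable to $L$. Hence
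\[
|u(0)|_{\alpha,\beta}\le CRL^{1-a}/M=CL^{-a/8}\to0.
\]

We have $\|v\|\le CR$, $\|\nabla v\|_{L^\infty}\le CRL$, and $\|\partial_tv-\Delta v+(v\cdot\nabla)v\|\le CRL(M+R)$. The energy estimate for $u-v$ then gives
\[
\sup_{t\le L^{-2}}\|u-v\|\le CR(M+R)/L=o(R).
\]
Testing the vorticity equation with $\phi=\chi\rme^{-\rmi L\zeta\cdot x}$ we find, for $t\le L^{-2}$,
\begin{equation}
\label{test}
\begin{split}
\frac{\rmd}{\rmd t}\int_{\mc C}\!\rmd x\,\omega\phi-\int_{\mc C}\!\rmd x\,\omega\Delta\phi&=-\int_{\mc C}\!\rmd x\,u\cdot(u\cdot\nabla)\nabla^\perp\phi\\&=L^2\!\int_{\mc C}\!\rmd x\,(v\cdot\zeta)(v\cdot\zeta^\perp)\phi+o(L^2R^2).
\end{split}
\end{equation}
Up to $o(R)$, $v$ equals $R\chi\sum_p\rme^{-L^2p^2t}\,\rmi p^\perp(\rme^{\rmi\Theta_p}-\rme^{-\rmi\Theta_p})$. In the last integral every product has a phase with gradient of order $L$, and is negligible, except for those containing $\rme^{\rmi(\Theta_\xi-\Theta_\eta)}=\rme^{\rmi L\zeta\cdot x}$. Since $(\xi^\perp\cdot\zeta)(\eta\cdot\zeta)+(\eta^\perp\cdot\zeta)(\xi\cdot\zeta)=-4$, the right side of \eqref{test} equals
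\[
L^2R^2\Big[-4\rme^{-6L^2t}\int_{\mc C}\!\rmd x\,\chi^3+o(1)\Big].
\]
Its integral over $[0,L^{-2}]$ has modulus at least $cR^2$. On the other hand, the Fourier transforms of $\phi$ and $L^{-2}\Delta\phi$ decay rapidly away from $-L\zeta$, uniformly in $L$, and $\zeta_1\ne0$. Therefore
\[
\Big|\int_{\mc C}\!\rmd x\,\omega\phi\Big|+L^{-2}\Big|\int_{\mc C}\!\rmd x\,\omega\Delta\phi\Big|\le CL^a|u(t)|_{\alpha,\beta}.
\]
We conclude that $\sup_{t\le L^{-2}}|u(t)|_{\alpha,\beta}\ge cR^2L^{-a}=cL^{a/2}$.
\qed

\noindent{\bf Proof of Corollary~\ref{cor}.} The data in question are regular in the sense of Section~\ref{sec:4}, where \eqref{main} was proved for their Leray solutions if $\alpha\le2$ and $\alpha+\beta\ge0$. For $\alpha+\beta<0$ there is no bound, by Theorem~\ref{thm:opt} iii). For $\alpha>2$ take any such datum which depends on $x_1$. Then $|u(0)|_{\alpha,\beta}$ is finite, while by Theorem~\ref{thm:opt} ii) $|u(t)|_{\alpha,\beta}=\infty$ for all $t>0$ outside a discrete set.
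\qed

\begin{thebibliography}{99}

\bibitem{A} K. Abe, The vorticity equations in a half plane with measures as initial data, arXiv:1904.03809.

\bibitem{AGKR} D. Albritton, J. Guillod, M. Korobkov and X. Ren, Forward self-similar solutions to the 2D Navier-Stokes equations, arXiv:2601.03161.

\bibitem{ALN} D. M. Ambrose, M. C. Lopes Filho and H. J. Nussenzveig Lopes, Improved regularity and analyticity of Cannone-Karch solutions of the three-dimensional Navier-Stokes equations on the torus, arXiv:2402.01038.

\bibitem{BP} G. Benfatto and M. Pulvirenti, Generation of vorticity near the boundary in planar Navier-Stokes flows, {\it Commun. Math. Phys.} {\bf 96} (1984), 59--95.

\bibitem{BB} C. Boldrighini and P. Butt\`a, Navier-Stokes equations on the flat cylinder with vorticity production on the boundary, arXiv preprint (2010); {\it Nonlinearity} {\bf 24} (2011).

\bibitem{BoP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, {\it J. Funct. Anal.} {\bf 255} (2008), 2233--2247.

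\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, {\it Nonlinearity} {\bf 21} (2008), 1233--1252.

\bibitem{CH} A. Cheskidov and H. Hou, Global existence of smooth solutions to the Navier-Stokes equations for initial data with infinite energy, arXiv:2610.18797.

\bibitem{CF} P. Constantin and C. Foias, {\it Navier-Stokes Equations}, University of Chicago Press, 1988.

\bibitem{DG} A.-L. Dalibard and T. Gallay, Viscous evolution of a point vortex in a half-plane, arXiv:2603.21796.

\bibitem{DLS} E. Dinaburg, D. Li and Ya. G. Sinai, Navier-Stokes system on the flat cylinder and unit square with slip boundary conditions, {\it Commun. Contemp. Math.} {\bf 12} (2010), 325--349.

\bibitem{EHS} T. Elgindi, W. Hu and V. \v Sver\'ak, On 2d incompressible Euler equations with partial damping, {\it Commun. Math. Phys.} {\bf 355} (2017), 145--159.

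\bibitem{FS1} C. Foias and J.-C. Saut, Asymptotic behavior, as $t\to+\infty$, of solutions of Navier-Stokes equations and nonlinear spectral manifolds, {\it Indiana Univ. Math. J.} {\bf 33} (1984), 459--477.

\bibitem{FS2} C. Foias and J.-C. Saut, Linearization and normal form of the Navier-Stokes equations with potential forces, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 4} (1987), 1--47.

\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier-Stokes equations, {\it J. Funct. Anal.} {\bf 87} (1989), 359--369.

\bibitem{GG} I. Gallagher and T. Gallay, Uniqueness for the two-dimensional Navier-Stokes equation with a measure as initial vorticity, {\it Math. Ann.} {\bf 332} (2005), 287--327.

\bibitem{GLX} C. Gui, H. Liu and C. Xie, On the forward self-similar solutions to the two-dimensional Navier-Stokes equations, arXiv:2601.03833; Large forward discretely self-similar solutions to the two-dimensional Navier-Stokes equations with rough data, arXiv:2609.28157.

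\bibitem{LS} Y. Le Jan and A.-S. Sznitman, Stochastic cascades and 3-dimensional Navier-Stokes equations, {\it Probab. Theory Related Fields} {\bf 109} (1997), 343--366.

\bibitem{LLZ} X. Li, Y. Liu and P. Zhang, The rigidity of periodic solutions to Navier-Stokes equations with finite Fourier expansions, arXiv:2612.27700.

\bibitem{MS} J. C. Mattingly and Ya. G. Sinai, An elementary proof of the existence and uniqueness theorem for the Navier-Stokes equations, {\it Commun. Contemp. Math.} {\bf 1} (1999), 497--516.

\bibitem{TWW} Z. Tan, Y. Wang and Y. Wu, Global well-posedness for the no-slip Navier-Stokes equations in a half-plane with measure-valued initial vorticity, arXiv:2612.40261.

\bibitem{T} R. Temam, {\it Navier-Stokes Equations and Nonlinear Functional Analysis}, 2nd ed., SIAM, 1995.

\bibitem{Z} S. Zelik, Spatially nondecaying solutions of the 2D Navier-Stokes equation in a strip, {\it Glasgow Math. J.} {\bf 49} (2007), 525--588.

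\end{thebibliography}

\end{document}
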